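# Twisted S-duality with descendants and to all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavendran and Yoo defined twisted S-duality on a classical truncation of BCOV theory with potentials, and left open its extension to the $L_\infty$-algebra with descendants. We construct this extension on every Calabi–Yau threefold, show that the group cannot be enlarged, and lift the comparison with eleven-dimensional supergravity to cochains. We then prove that the symmetry survives quantization to all loop orders. For twisted type IIB supergravity we construct an invariant quantization. For a compact threefold alone, we show that every Costello–Li quantization is invariant up to homotopy.

## 1. Introduction

Let $X$ be a complex threefold with a holomorphic volume form $\Omega$. Let $M$ be an oriented manifold of even dimension, possibly a point. Put
$$\mathcal A=\Omega^\bullet(M)\,\widehat\otimes\,\Omega^{0,\bullet}(X),\qquad D=d_M+\bar\partial .$$
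The space $\mathcal E$ of fields of *minimal BCOV theory with potentials* [RY1] consists of a function $\alpha$, a vector field $\mu$, a descendant $t\nu$ and a trivector $\gamma\Omega^{-1}$, all with coefficients in $\mathcal A$. The differential is $Q=D+t\partial$, where $t\partial$ acts only on $\mu$. The interaction is
$$I=\sum_{k\ge0}\operatorname{Tr}\Big(\big(\tfrac16\mu^3+\alpha\,\mu\,\partial(\gamma\Omega^{-1})\big)\nu^k\Big).$$
For $\dim M=4$, this is the definition in [RY1] of the $SU(3)$-invariant twist of type IIB supergravity, following a conjecture of Costello and Li [CL2]. We use the same definition. Throughout, $\rho=1-\nu$ and $G=SL_2(\mathbb C)$.

### Previous results

Raghavendran and Yoo [RY1, §2.3.2], building on Costello and Gaiotto [CGa, §3.2], proved that $SL_2$ acts linearly on $(\alpha,\gamma)$ in the dg Lie algebra obtained by imposing $\nu=0$ and $\partial\mu=0$. They explicitly left open the existence of an action on the full $L_\infty$-algebra. They also constructed an equivariant map from twisted eleven-dimensional supergravity, after passing to cohomology [RY1, §4.3]. In [RY2] they identified the action on the minimal model over $\mathbb C^3$ with Kac's outer action of $\mathfrak{sl}_2$ on a central extension of $SHO(3|3)$. All of these results are classical.

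On the quantum side, Wang and Williams [WW] proved that topological-holomorphic theories on flat space with at least two topological directions have no anomalies. Li and Wang [LW] have announced a quantization of BCOV theory on every compact Calabi–Yau manifold. I know of no earlier result on twisted S-duality with descendants or at all loop orders.

### New results

**Theorem 1 (descendants).** *The formula*
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\cdot(\mu,\nu,\alpha,\gamma)=\big(\mu,\ \nu,\ a\alpha+b\rho\gamma,\ c\rho^{-1}\alpha+d\gamma\big)\tag{1}$$
*defines an action of $G$ on $\mathcal E$ by local $L_\infty$-automorphisms preserving the Poisson bracket. It extends the action of [RY1].*

*The change of variables $\Psi$ given by $\chi_1=\rho^{-1/2}\alpha$, $\chi_2=\rho^{1/2}\gamma$ makes the action linear. It is a Poisson isomorphism onto the theory with the same $Q$, the same bracket, and the invariant interaction*
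$$I'=\int\frac1\rho\Big(\mu^1\mu^2\mu^3+\tfrac12\mu^i(\chi_1\partial_i\chi_2-\chi_2\partial_i\chi_1)\Big).$$

**Theorem 2 (maximality).** *If $M\times X$ is connected, every local $L_\infty$-automorphism of $\mathcal E$ acts on the cohomology sheaf as a unique element of $G$.*

**Theorem 3 (eleven dimensions).** *Let $Y$ be a holomorphic symplectic surface and $X=Y\times\mathbb C^\times$. Let $\mathcal E_{11}$ be the twist of eleven-dimensional supergravity used in [RY1], placed on $M\times\mathbb R\times T^2\times Y$. There are $SL_2(\mathbb Z)$-equivariant morphisms of sheaves of $L_\infty$-algebras on $M\times\mathbb R\times Y$,*
$$\mathcal E_{11}\xleftarrow{\ \simeq\ }\mathcal E_{11}^{T^2}\xrightarrow{\ \Phi\ }\mathcal E^{S^1},$$
*where superscripts denote invariant fields. The morphism $\Phi$ is local, is Poisson up to an explicit homotopy, and lifts the map of [RY1]. Its homotopy fibre is the constant sheaf $\mathbb C$.*

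**Theorem 4 (quantum type IIB).** *Suppose $M$ has a closed complex 1-form $\theta$ with $\theta\wedge\bar\theta$ nowhere zero. Then $(\mathcal E,I')$ has a $G$-invariant quantization to all orders in $\hbar$. The threefold $X$ need not be compact or Kähler.*

The hypothesis holds for $\mathbb R^4$, for $T^4$, and for every connected noncompact spin 4-manifold. Indeed, the last kind of manifold has the homotopy type of a 3-complex, so it is parallelizable. By Phillips's theorem [P] it admits a submersion $u\colon M\to\mathbb C$, and we take $\theta=du$.

**Theorem 5 (quantum BCOV).** *Let $M$ be a point and let $X$ be compact with a Ricci-flat Kähler metric. Every Costello–Li quantization of BCOV theory on $X$ pulls back to a quantization of $(\mathcal E,I)$. This pullback is homotopic to a strictly $G$-invariant quantization of $(\mathcal E,I')$. The classical part of the homotopy is a canonical flow from the identity to $\Psi$.*

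Theorem 5 takes a quantization of BCOV theory as input. Such a quantization is announced in [LW], with detailed proofs to appear. None of our proofs depends on that announcement.

## 2. The classical action

### Conventions

Everything is $\mathbb Z/2$-graded and formal in the fields, so powers of $\rho$ are power series in $\nu$. A local $L_\infty$-structure is an odd square-zero vector field on $\mathcal E$ whose Taylor coefficients are polydifferential operators. A local $L_\infty$-morphism is a formal map with such coefficients that intertwines the vector fields.

We use coordinates with $\Omega=dz^1dz^2dz^3$, and $\int$ denotes integration against $\Omega$. We evaluate on even fields with coefficients in an auxiliary nilpotent superalgebra. Thus $\alpha,\gamma,\nu$ are even and the components $\mu^i$ are odd. Put
$$v=\mu/\rho,\qquad v(f)=v^i\partial_if,\qquad \psi_1=\alpha/\rho,\qquad\psi_2=\gamma,\qquad m=\mu^1\mu^2\mu^3 .$$
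Then $Q\rho=D\rho+\partial_i\mu^i$, while $Q=D$ on the other fields, and
$$I=\int\big(m/\rho+\alpha\,v(\gamma)\big).$$

For an even local functional $H$, write
$$\delta H=\int(\delta\mu^kH_k+\delta\alpha\,H_\alpha+\delta\gamma\,H_\gamma+\delta\nu\,H_\nu).$$
Its Hamiltonian vector field $\{H,-\}$ is
$$\mu^i\mapsto-\epsilon^{ijk}\partial_jH_k,\qquad\gamma\mapsto H_\alpha,\qquad\alpha\mapsto-H_\gamma,\qquad\nu\mapsto0.\tag{2}$$
This is the Poisson structure of [RY1], with signs fixed by the master equation, which we now check. We have
$$I_k=\tfrac1{2\rho}\epsilon_{kln}\mu^l\mu^n+\psi_1\partial_k\psi_2,\qquad I_\alpha=v(\gamma),\qquad I_\gamma=-\partial_i(\alpha v^i).$$
Set $\sigma=\rho^{-1}\partial_i\mu^i$. Since any product of four $\mu^i$ vanishes,
$$\begin{aligned}
QI&=-\int\sigma\big(m/\rho+\alpha v(\gamma)\big),\\
-\tfrac12\int\epsilon^{ijk}(\partial_jI_k)I_i&=\int\sigma\big(m/\rho+\alpha v(\gamma)\big)+\int\alpha\,v(v(\gamma)),\\
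\int I_\alpha I_\gamma&=-\int\alpha\,v(v(\gamma)).
\end{aligned}\tag{3}$$
The left sides add up to $QI+\frac12\{I,I\}$, which is therefore zero.

By (2), $Q+\{I,-\}=D+s$, where $s$ is the odd derivation commuting with the $\partial_i$ and given by
$$s\rho=\partial_i\mu^i,\qquad s\psi_a=v(\psi_a),\qquad s\mu^i=\partial_j(\mu^j\mu^i/\rho)-\epsilon^{ijk}\partial_j\psi_1\,\partial_k\psi_2 .\tag{4}$$
The formula for $s\psi_1$ follows from $s\alpha=\partial_i(\alpha v^i)$ and $s\rho=\partial_i(\rho v^i)$.

Thus $\rho\Omega$ plays the role of the deformed volume form, as in the exponential coordinates of [CL1]. The field $\alpha$ transforms as a density and $\gamma$ as a function. This is why the linear formula cannot work. The quadratic part of $s$ acts on $(\alpha,\gamma)$ as $\mu^i\partial_i+(\partial_i\mu^i)\operatorname{diag}(1,0)$, and this commutes only with diagonal matrices.

### Proof of Theorem 1

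Formula (1) is the standard linear action on $(\psi_1,\psi_2)$, and also on $\chi_a=\rho^{1/2}\psi_a$. Hence it is a group action. It commutes with the derivation $D$, and it commutes with $s$ by (4). At $\nu=0$ it is the action of [RY1].

The Poisson tensor has no $\nu$-component, so it is tangent to the level sets of $\nu$. On each level set, $\Psi$ fixes $\mu$ and multiplies $(\alpha,\gamma)$ by $\operatorname{diag}(\rho^{-1/2},\rho^{1/2})$. This preserves the symplectic form $\int\delta\alpha\,\delta\gamma$, so $\Psi$ is Poisson. The linear action on $\chi$ is Poisson, and therefore so is (1).

Equation (4) gives $s\chi_a=v(\chi_a)+\frac12(\partial_iv^i)\chi_a$. Varying $I'$ gives
$$I'_{\chi_1}=s\chi_2,\qquad I'_{\chi_2}=-s\chi_1,\qquad I'_k=I_k-\tfrac12\partial_k(\psi_1\psi_2).$$
The gradient term drops out of (2). Hence $\Psi$ carries $Q+\{I,-\}$ to $Q+\{I',-\}$.

It follows that $QI'+\frac12\{I',I'\}$ has zero Hamiltonian vector field, so it is independent of $\chi$. It vanishes at $\chi=0$ by (3). Thus $I'$ satisfies the master equation. ∎

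## 3. Proof of Theorem 2

Let $W=\langle e_1,e_2\rangle$ be the standard representation of $G$. Let $\mathcal T_0$ be the sheaf of divergence-free holomorphic vector fields. By the Poincaré lemmas and local surjectivity of the divergence, the cohomology sheaf of $\mathcal E[-1]$ is the pullback from $X$ of
$$\mathfrak s=\mathcal T_0\oplus\Pi(\mathcal O_X\otimes W).$$
By (4), $\mathcal T_0$ acts in the usual way, and $[fe_1,ge_2]=-\epsilon^{ijk}\partial_jf\,\partial_kg\,\partial_i$.

A local automorphism induces an automorphism $\phi$ of $\mathfrak s$. The class of a cocycle is the form-degree-zero part of its $(\mu,\alpha,\gamma)$-components. Hence the value of $\phi(\xi)$ at a point depends only on a finite jet of $\xi$ there.

*The even part.* Let $\mathfrak g$ be the stalk of $\mathcal T_0$ at $x$, and let $\mathfrak g_0$ consist of the germs vanishing at $x$. The subalgebra $\mathfrak h=\phi^{-1}(\mathfrak g_0)$ has codimension three and contains all germs vanishing to sufficiently high order.

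Suppose $\xi\in\mathfrak h$ and $\xi(x)\ne0$. Choose flow-box coordinates centred at $x$ with $\xi=\partial_1$. The coefficient of $\Omega$ is independent of $z^1$, so we can make it $1$ by changing $z^2$.

Any $\zeta\in\mathfrak g$ is the curl of a holomorphic 1-form $a$. Write $a=\partial_1^Nb$ with $b$ divisible by $(z^1)^N$. For large $N$ we have $\operatorname{curl}b\in\mathfrak h$, so $\zeta=(\operatorname{ad}\xi)^N\operatorname{curl}b$ lies in $\mathfrak h$. This contradicts $\mathfrak h\neq\mathfrak g$. Thus $\mathfrak h\subset\mathfrak g_0$, and equality follows by counting codimensions.

Since this holds at every point, $\phi(\xi)=A\xi$ for a bundle automorphism $A$ of $T_X$. Take $\xi$ vanishing at $x$ with an arbitrary traceless linear part $n$. Evaluating $[A\zeta,A\xi]=A[\zeta,\xi]$ at $x$ gives $AnA=An$. So $n(A-1)=0$ for all traceless $n$, and $A=1$.

*The odd part.* Here $\phi$ is a $2\times2$ matrix of holomorphic differential operators commuting with $\mathcal T_0$. They commute with translations, so they have constant coefficients. They commute with $\mathfrak{sl}_3$, so their full symbols are $SL_3$-invariant polynomials on $\mathbb C^3$, hence constants.

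Thus $\phi$ is a locally constant matrix $g$. Preservation of the odd bracket forces $\det g=1$, and connectedness makes $g$ constant. ∎

## 4. Proof of Theorem 3

Let $z^1,z^2$ be Darboux coordinates on $Y$, and let $z^3=w$ be the logarithm of the coordinate on $\mathbb C^\times$. Write $\{f,g\}_Y=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$.

### The eleven-dimensional side

The field of $\mathcal E_{11}$ is an odd element $C$ of $\Omega^\bullet(M\times\mathbb R\times T^2)\widehat\otimes\,\Omega^{0,\bullet}(Y)$. The pairing is integration and the interaction is $\frac16\int C\{C,C\}_Y$.

Identify $W$ with the translation-invariant 1-forms on $T^2$. The inclusion $\wedge W\subset\Omega^\bullet(T^2)$ is an $SL_2(\mathbb Z)$-equivariant map of dg algebras and a continuous chain homotopy equivalence. This gives the left arrow of the theorem.

Write an invariant field as
$$C=A+\varphi_1e_1+\varphi_2e_2+Be_2e_1,$$
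and normalize $e_2e_1$ to have integral one. The interaction becomes
$$I_{11}=\int\big(\tfrac12B\{A,A\}_Y+\varphi_1\{A,\varphi_2\}_Y\big).$$
The Hamiltonian vector field of $H$ is
$$A\mapsto H_B,\qquad B\mapsto H_A,\qquad\varphi_2\mapsto H_{\varphi_1},\qquad\varphi_1\mapsto-H_{\varphi_2}.\tag{5}$$

### A homotopy on the type IIB side

Put $r=w+\bar w$. Sending $d\bar w$ to $dr$ identifies $\mathcal A_0=\mathcal A^{S^1}$ with $\Omega^\bullet(M\times\mathbb R)\widehat\otimes\,\Omega^{0,\bullet}(Y)$ as a dg algebra.

On $\mathcal A_0$ the operator $\partial_3$ equals $\partial_r$. Since this is nonzero, the formulas of [RY1] do not define a cochain map on all of $\mathcal A_0$. However, $\partial_r=[D,\iota]$, where $\iota$ is contraction with $\partial_r$.

On $\mathcal A_0[\lambda,d\lambda]$, replace $D$ by $D+d_\lambda$ and replace $\partial_3$ by
$$[D+d_\lambda,\lambda\iota]=\lambda\partial_r+d\lambda\,\iota .$$
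Section 2 used only that the $\partial_i$ are commuting even derivations, that they commute with the differential, and that their images integrate to zero. These properties still hold. We obtain a $G$-equivariant family of Poisson BV theories over $\mathbb C[\lambda,d\lambda]$, that is, a homotopy. Its fibre at $\lambda=1$ is $\mathcal E^{S^1}$. Its fibre $\mathcal E_0$ at $\lambda=0$ has $\partial_3=0$.

Write the vector field of this family as $d_\lambda+\mathcal F_\lambda+d\lambda\,Z$. The $d\lambda$-component of the square-zero equation is $[\partial_\lambda-Z,\mathcal F_\lambda]=0$. Hence the flow of $-Z$ carries $\mathcal F_0$ to $\mathcal F_\lambda$. Reading $Z$ from (4), this flow is
$$\begin{aligned}
\dot\rho&=-\iota\mu^3,\qquad\qquad\dot\psi_a=\rho^{-1}\mu^3\,\iota\psi_a,\\
\dot\mu^i&=-\iota(\mu^3\mu^i/\rho)-\epsilon^{ij3}(\iota\psi_1\,\partial_j\psi_2-\iota\psi_2\,\partial_j\psi_1).
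\end{aligned}\tag{6}$$
The linear part of (6) is nilpotent. Solving degree by degree therefore gives Taylor coefficients that are polydifferential operators, polynomial in $\lambda$. The system is $G$-equivariant. Its time-one map is an equivariant local $L_\infty$-isomorphism $\Theta\colon\mathcal E_0\to\mathcal E^{S^1}$.

### The morphism

Define an equivariant linear map $j\colon\mathcal E_{11}^{T^2}\to\mathcal E_0$ by
$$\mu=(-\partial_2A,\ \partial_1A,\ B),\qquad\nu=0,\qquad(\alpha,\gamma)=(\varphi_1,\varphi_2).$$
It commutes with $Q$ because Hamiltonian vector fields on $Y$ are divergence-free. Substitution gives $j^*I=I_{11}$. For any local $H$,
$$(j^*H)_B=H_3,\qquad(j^*H)_A=\partial_2H_1-\partial_1H_2 .$$
So $j$ carries (5) to (2) with $\partial_3=0$. Thus $j$ is a strict morphism of Poisson BV theories.

Set $\Phi=\Theta\circ j$. It is a strict Poisson morphism followed by transport along the homotopy above, which is what "Poisson up to homotopy" means in the theorem. Solving (6) gives in particular
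$$\nu=\iota B,\qquad\mu^3=B,\qquad\psi_a=\varphi_a+\frac{B\,\iota\varphi_a}{1-\iota B}.$$
On fields pulled back from $M\times Y$, the operator $\iota$ vanishes and $\Phi=j$. Up to sign conventions, this is the formula of [RY1, §4.3] with $(e_1,e_2)=(\varepsilon_M,\varepsilon)$.

Finally, $j$ identifies the summands $B,\varphi_1,\varphi_2$ with the summands $\mu^3,\alpha,\gamma$. The rest of its cone is the total complex of
$$\mathcal A_0\xrightarrow{A\mapsto\{A,-\}_Y}\mathcal A_0\otimes T_Y\xrightarrow{\ \operatorname{div}\ }\mathcal A_0 .$$
The symplectic form identifies this with the complex de Rham complex of $M\times\mathbb R\times Y$, which resolves $\mathbb C$. ∎

## 5. Proof of Theorem 4

We construct a gauge in which all loop contributions vanish. The construction is modelled on holomorphic gauges for topological theories, as in [EGW], and is related to Kontsevich's vanishing lemma in the plane [K].

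### Quantizations

We use Costello's formalism [C] in its parametrix form [CGw], which allows noncompact spacetimes. Functionals are defined on compactly supported fields and are taken modulo constants.

Let $K_0$ be the kernel of the bracket (2). For a smooth symmetric kernel $S$, let $\partial_S$ be contraction with $S$, and let $\{-,-\}_S$ be the associated bracket. We normalize signs so that $[Q,\partial_S]=\partial_{QS}$.

A *propagator* is an even, symmetric, properly supported pseudodifferential kernel $P$ such that $K_P=K_0-QP$ is smooth. Put $\Delta_P=\partial_{K_P}$. Fix a class of propagators modulo smooth kernels. A *quantization* assigns to each $P$ in the class a functional $J[P]$, a power series in $\hbar$, satisfying
$$e^{J[P+S]/\hbar}=e^{\hbar\partial_S}e^{J[P]/\hbar},\tag{RG}$$
$$QJ[P]+\tfrac12\{J[P],J[P]\}_{K_P}+\hbar\Delta_PJ[P]=0.\tag{QME}$$
Two further conditions are imposed. The support of each Taylor coefficient shrinks to the diagonal when the support of $P$ does. Modulo $\hbar$, $J[P]$ is the sum over trees with the classical vertices and with $P$ on the edges.

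The quantization is *$G$-invariant* if the class is $G$-stable and $g\cdot J[P]=J[g\cdot P]$.

Let $\theta_i$ denote multiplication by $\theta$ on the $i$-th tensor factor, with Koszul signs. Call a kernel $S$ *adapted* if $(\theta_1-\theta_2)S=0$. The kernel $K_0$ is adapted because (2) contains no derivatives along $M$. Fix a complex vector field $a$ on $M$ with $\theta(a)=1$.

**Lemma 6.** *There are adapted $G$-invariant propagators, all in one class, with support arbitrarily close to the diagonal.*

*Proof.* We work on all complex forms on $M\times X$, where $d=D+\partial$. Commutators are graded.

Choose a Hermitian metric on $X$, with Lefschetz contraction $\Lambda$, and put $b_X=-i[\Lambda,\partial]$. Then $[\partial,b_X]=0$. The Kähler identities hold for any Hermitian metric up to terms of order zero. So $[\bar\partial,b_X]$ has the principal symbol of the Dolbeault Laplacian.

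Choose a connection on $T_{\mathbb C}^*M$ with $\nabla\theta=0$, and a Hermitian metric on $\ker\theta\subset T_{\mathbb C}M$. For a local unitary frame $a_k$ of $\ker\theta$, put
$$b_M=-\sum_k\iota_{a_k}\nabla_{\bar a_k}.$$
This is independent of the frame and anticommutes with $\theta$. The principal symbol of $[d_M,b_M]$ at a real covector $\xi$ is $\sum_k|\xi(a_k)|^2$. It vanishes only if $\xi\in\mathbb C\theta$. Since $\theta\wedge\bar\theta\ne0$, this forces $\xi=0$.

Put $b=b_M+b_X$. Then $\square=[D,b]$ is elliptic, preserves both the total degree and the holomorphic degree along $X$, and commutes with $D$, $\partial$ and $\theta$.

Choose a properly supported parametrix $\square^{-1}$ preserving these degrees, and set $h_0=b\,\square^{-1}$. Writing $\equiv$ for equality modulo smoothing operators,
$$[D,h_0]\equiv1,\qquad[\partial,h_0]\equiv0,\qquad[\theta,h_0]\equiv0 .$$
Now put
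$$h=[\theta,\iota_ah_0]=h_0-\iota_a[\theta,h_0].$$
Then $h\equiv h_0$, and $[\theta,h]=0$ exactly.

The map $(\mu,\nu)\mapsto\iota_\mu\Omega+\nu\Omega$ identifies the $(\mu,\nu)$-complex with the forms of holomorphic degree at least two, with differential $d$. The $\chi$-complex is $(\mathcal A\otimes W,D)$. So $h$ acts on $\mathcal E$, commutes with $G$, and satisfies $[Q,h]\equiv1$.

It follows that, with the overall sign fixed by our convention,
$$P=\tfrac12(h\otimes1+1\otimes h)K_0$$
is an adapted invariant propagator. Multiplying it by a symmetric cutoff equal to $1$ near the diagonal changes it by a smooth kernel and preserves both properties. ∎

Call a functional *balanced* if each of its Taylor coefficients $F$ satisfies $F\circ(\theta_i-\theta_j)=0$ for all $i,j$.

**Lemma 7.** *If $F$ is balanced and $S$ is smooth and adapted, then $\partial_SF=0$.*

*Proof.* We have $[\iota_a\otimes1,\theta_1-\theta_2]=1$. Hence $S=(\theta_1-\theta_2)(\iota_a\otimes1)S$, and inserting this kernel into two slots of $F$ gives zero. ∎

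### Completion of the proof

For adapted $P$, define $J[P]$ to be the sum over trees with vertices $I'$ and edges $P$, with no $\hbar$-corrections.

Each tree is well defined. Once rooted at an external leg, it is a composite of polydifferential operators and properly supported pseudodifferential operators, applied to smooth sections. There are finitely many trees of each arity because $I'$ is at least cubic.

The functional $I'$ is balanced because it contains no derivatives along $M$. In a tree, $\theta$ can therefore be moved across each vertex and along each adapted edge. So $J[P]$ is balanced.

*The master equation.* Apply $Q$ to the tree sum. On a vertex, the identity $QI'=-\frac12\{I',I'\}$ creates an edge labelled $-K_0$. On an edge, it gives $QP=K_0-K_P$. The $K_0$-terms cancel, leaving
$$QJ[P]+\tfrac12\{J[P],J[P]\}_{K_P}=0.$$
The kernel $K_P$ is adapted because $d\theta=0$. Lemma 7 gives $\Delta_PJ[P]=0$, and (QME) follows.

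*The flow.* Let $S$ be smooth and adapted, and put $J_\tau=J[P+\tau S]$. Differentiating the tree sum gives $\dot J_\tau=\frac12\{J_\tau,J_\tau\}_S$. Lemma 7 gives $\partial_SJ_\tau=0$. Therefore
$$\frac{d}{d\tau}e^{J_\tau/\hbar}=\hbar\,\partial_Se^{J_\tau/\hbar},$$
which proves (RG) between adapted propagators.

For the other propagators in the class, define $J$ by (RG). The result is independent of the adapted starting point, and the flow preserves (QME). The support condition follows by starting from an adapted propagator of small support, since each coefficient is a finite sum of connected graphs with local vertices.

Finally, $G$ preserves $I'$ and the set of adapted propagators in the class. Hence $g\cdot J[P]=J[g\cdot P]$. ∎

## 6. Proof of Theorem 5

Without topological directions, Lemma 7 is not available. We use instead that a Borel subgroup of $G$ is already visible in full BCOV theory. Its torus is the Hodge grading, and its nilpotent generator comes from the constant trivector $\Omega^{-1}$. A vector in a rational representation that is fixed by a Borel subgroup is fixed by $G$. We apply a homotopical form of this fact at each order in $\hbar$.

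### Setting

We now use heat-kernel propagators. Put
$$\square=[\bar\partial,\bar\partial^*],\qquad K_L=(e^{-L\square}\otimes1)K_0,\qquad\Delta_L=\partial_{K_L},$$
$$h_\varepsilon^L=\int_\varepsilon^L\bar\partial^*e^{-\tau\square}\,d\tau,\qquad P_\varepsilon^L=(h_\varepsilon^L\otimes1)K_0,$$
with the sign normalized so that $QP_\varepsilon^L=K_\varepsilon-K_L$. Since $\Omega$ is parallel, $\bar\partial^*$ acts on $\alpha$ and on $\gamma$ by the same operator. So all these kernels are invariant under the linear action of $G$. In this section $G$ always acts linearly, and we use the names $(\alpha,\gamma)$ also for the variables of $I'$.

A quantization in the sense of [CL1, Definition 3.4.1] is a family $\mathbf F[L]$ of functionals on $\mathrm{PV}(X)[[t]][2]$. We use only the following axioms:

- It satisfies (RG) and (QME).
- It is asymptotically local: it has a small-$L$ expansion in local functionals.
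- Its classical limit is the BCOV interaction.
- It has Hodge weight zero, where $t^k\mathrm{PV}^{i,\bullet}$ has weight $k+i-1$. This is the Hodge weight axiom in dimension three.

The convention $\bar\partial-t\partial$ of [CL1] is converted to ours by multiplying $\mathrm{PV}^{i,\bullet}$ by $(-1)^i$. The normalization of the trace is absorbed in $\hbar$.

The map
$$\kappa(\phi)=\alpha+\mu+t\nu+\partial(\gamma\Omega^{-1})$$
commutes with $Q$. By the Kähler identities, it carries $K_L$ and $P_\varepsilon^L$ to the kernels of [CL1]. So $\kappa^*\mathbf F$ is a quantization of $(\mathcal E,I)$. A *homotopy* is a quantization over $\mathbb C[\lambda,d\lambda]$.

Let $\mathcal L$ denote the local functionals on $\mathcal E$ modulo constants. We use two standard results of Costello [C, Ch. 2, §13 and Ch. 5, §11]. They hold in families over auxiliary dg base rings. They do not require the bracket to be nondegenerate, and [CL1] applies them to BCOV theory.

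**(R1)** Fix a renormalization scheme. Subtracting counterterms gives a bijection $J\mapsto J[L]$ from local functionals $J=\sum\hbar^gJ_g$ to asymptotically local solutions of (RG), both being at least cubic modulo $\hbar$. It commutes with change of base ring and with linear symmetries of the propagators.

**(R2)** Let $Q'$ be the linear differential of the family, and let $g\geq1$. If $J[L]$ satisfies (QME) modulo $\hbar^g$, then the $\hbar^g$-coefficient of the left side has a local limit $O_g(J)$ as $L\to0$. It is closed for $\delta=Q'+\{J_0,-\}$. It vanishes exactly when (QME) holds modulo $\hbar^{g+1}$. Moreover, $O_g(J+\hbar^gB)=O_g(J)+\delta B$.

### Step 1: the Borel symmetry

Let $\eta$ be an odd parameter. Give the coordinate functions $\alpha,\gamma,\eta$ the weights $1,-1,-2$, and give $\mu,\nu$ weight $0$. Put
$$q=\tfrac12\int\eta\,\alpha^2,\qquad u=\tfrac12\int\eta\,\alpha^2(\rho^{-1}-1),\qquad\mathsf f=\{q,-\}.$$
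The vector field $\mathsf f$ is $\gamma\mapsto\eta\alpha$. Thus $\mathsf f=\eta f$ for a root vector $f\in\mathfrak{sl}_2$ that raises the weight of functionals by $2$.

**Lemma 8.** *The family $\kappa^*\mathbf F$ extends to a weight-zero quantization $E[L]$ over $\mathbb C[\eta]$, with linear differential $Q+\mathsf f$ and classical interaction $I+u$.*

*Proof.* Put $F^\eta[L](\phi)=\mathbf F[L](\kappa\phi+\eta\Omega^{-1})$. Since $Q\Omega^{-1}=0$, this family satisfies (RG) and (QME). It is asymptotically local, and it has weight zero by the Hodge axiom.

In a classical vertex containing $\Omega^{-1}$, every other input must be $\alpha$ or $t\nu$. The weight condition forces exactly two copies of $\alpha$. Since $\int_{\overline{\mathcal M}_{0,k+3}}\psi_1\cdots\psi_k=k!$ for the cotangent line classes, the classical limit of $F^\eta$ is
$$I+\tfrac12\int\eta\,\alpha^2/\rho=I+q+u.$$

It remains to move $q$ from the interaction into the differential. For each of our kernels $S$, put $V_S=[\partial_S,q]$. This is a linear vector field, because $S$ has no $\alpha\alpha$-component. We have $V_{K_0}=\mathsf f$, and $V_{P_\varepsilon^L}=\pm\mathsf f\,h_\varepsilon^L$ for $\varepsilon\ge0$.

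On any of our kernels, $h_\varepsilon^L\otimes1$ and $1\otimes h_\varepsilon^L$ agree, and $f\otimes1+1\otimes f$ vanishes. Hence $V_{P_\varepsilon^L}$ annihilates these kernels, and
$$[\partial_S,V_{P_\varepsilon^L}]=0\tag{7}$$
for each smooth kernel $S$ among them.

Define $U_L=1+q/\hbar+V_{P_0^L}$. Using (7), $Qq=0$ and $\eta^2=0$, we obtain
$$e^{\hbar\partial_{P_\varepsilon^L}}\,U_\varepsilon=U_L\,e^{\hbar\partial_{P_\varepsilon^L}},\qquad[Q+\hbar\Delta_L,U_L]=V_{K_L}+V_{K_0-K_L}=\mathsf f=U_L\mathsf f .$$
Now define $E[L]$ by $e^{E[L]/\hbar}=U_L^{-1}e^{F^\eta[L]/\hbar}$, that is,
$$E[L]=F^\eta[L]-q-V_{P_0^L}F^\eta[L].$$
By the two identities above, $E$ satisfies (RG), and (QME) with differential $Q+\mathsf f$. It has weight zero and is at least cubic modulo $\hbar$.

On smooth fields, $h_0^L$ has a Taylor expansion at $L=0$ whose coefficients are differential operators and whose constant term is zero. We may insert it into one leg of the asymptotic expansion of $F^\eta[L]$, because the rescaled remainders are equicontinuous by Banach–Steinhaus. So $E$ is asymptotically local, with classical limit $I+u$. ∎

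By (R1), $E[L]$ comes from a weight-zero local functional $E=\sum\hbar^gE_g$ with $E_0=I+u$.

### Step 2: the classical homotopy

The functional $N=\frac12\int\alpha\gamma\log\rho$ has weight zero and is at least cubic. With the appropriate sign, it generates the canonical flow
$$\Psi_\lambda(\alpha,\gamma)=(\rho^{-\lambda/2}\alpha,\ \rho^{\lambda/2}\gamma),\qquad\Psi_1=\Psi .$$
Apply the corresponding gauge transformation $e^{\lambda N}$ to the Maurer–Cartan element $E_0$, using the differential
$$Q'=d_\lambda+Q+\mathsf f .$$
The result is a solution $J_0$ of the classical master equation over $\mathbb C[\eta,\lambda,d\lambda]$. It is polynomial in $\lambda$ in each arity, and $J_0|_{\lambda=0}=E_0$.

We claim that
$$J_0|_{\lambda=1}=I'.\tag{8}$$
By Theorem 1, $\Psi$ carries $Q+\{I,-\}$ to $Q+\{I',-\}$. It carries $\{q+u,-\}$, which is $\gamma\mapsto\eta\alpha/\rho$, to $\mathsf f$. So the two sides of (8) have the same Hamiltonian vector field, and their difference is independent of $(\alpha,\gamma)$.

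On the other hand, $(Q+\mathsf f)N$ is quadratic in $(\alpha,\gamma)$. The operator $\{N,-\}$ preserves the degree in $(\alpha,\gamma)$ and kills degree zero. So the difference is also homogeneous quadratic in $(\alpha,\gamma)$. It is therefore zero.

### Step 3: an acyclic obstruction complex

Let $\mathcal C$ be the weight-zero part of $\mathcal L[\eta,\lambda,d\lambda]$, completed in arity, with differential $\delta=Q'+\{J_0,-\}$. Define
$$\mathcal K=\{B\in\mathcal C:\ B|_{\lambda=0}=0,\quad B|_{\lambda=1}\in\mathcal L^G\}.$$
The second condition includes independence of $\eta$. By (8), $\mathcal K$ is a subcomplex.

**Lemma 9.** *The complex $\mathcal K$ is acyclic.*

*Proof.* Let $\mathcal L_n$ be the weight-$n$ part of $\mathcal L$. The fibre of $\mathcal C$ at $\lambda=1$ is
$$\mathcal C_1=\mathcal L_0\oplus\eta\mathcal L_2,\qquad\text{with differential }\ Q+\{I',-\}+\eta f .$$
In each arity, $\mathcal L$ is a direct sum of finite-dimensional representations of $G$. Hence $f\colon\mathcal L_0\to\mathcal L_2$ is surjective with kernel $\mathcal L^G$. So $\mathcal C_1/\mathcal L^G$ is the cone of an isomorphism of complexes, and it is acyclic.

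Let $\mathcal C'\subset\mathcal C$ consist of the elements vanishing at $\lambda=0$. The gauge transformation $e^{(1-\lambda)N}$ preserves $\mathcal C'$ and conjugates $\delta$ to $d_\lambda$ plus the differential of $\mathcal C_1$. Integration from $0$ to $\lambda$ then contracts $\mathcal C'$.

Evaluation at $\lambda=1$ gives an exact sequence
$$0\to\mathcal K\to\mathcal C'\to\mathcal C_1/\mathcal L^G\to0,$$
and the lemma follows. ∎

### Step 4: induction on the loop order

We construct $J=\sum\hbar^gJ_g$, with $J_g\in\mathcal C$, such that $J[L]$ satisfies (QME) for $Q'$ and
$$J_g|_{\lambda=0}=E_g,\qquad J_g|_{\lambda=1}\in\mathcal L^G .\tag{9}$$
Step 2 gives $J_0$. Suppose $J_0,\dots,J_{g-1}$ satisfy (9) and (QME) holds modulo $\hbar^g$. Provisionally set $J_g=(1-\lambda)E_g$.

By (R1) and (R2), the obstruction $O_g(J)$ is a cocycle in $\mathcal C$. It vanishes at $\lambda=0$ by Lemma 8. At $\lambda=1$, the family $J[L]$ is $G$-invariant and independent of $\eta$, by (R1). So $\mathsf f$ annihilates it, and the obstruction there lies in $\mathcal L^G$. Thus $O_g(J)\in\mathcal K$.

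By Lemma 9, $O_g(J)=\delta B$ for some $B\in\mathcal K$. Replacing $J_g$ by $J_g-B$ removes the obstruction and preserves (9). This completes the induction.

Finally, set $\eta=0$. Then $J[L]$ is a homotopy whose classical part is the flow $\Psi_\lambda$. At $\lambda=0$ it is $\kappa^*\mathbf F$, and at $\lambda=1$ it is a strictly $G$-invariant quantization of $(\mathcal E,I')$. ∎

## References

- [C] K. Costello, *Renormalization and Effective Field Theory*, Math. Surveys Monogr. 170, AMS, 2011.
- [CGa] K. Costello and D. Gaiotto, *Twisted holography*, arXiv:1812.09257.
- [CGw] K. Costello and O. Gwilliam, *Factorization Algebras in Quantum Field Theory*, Vol. 2, Cambridge University Press, 2021.
- [CL1] K. Costello and S. Li, *Quantum BCOV theory on Calabi–Yau manifolds and the higher genus B-model*, arXiv:1201.4501.
- [CL2] K. Costello and S. Li, *Twisted supergravity and its quantization*, arXiv:1606.00365.
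- [EGW] C. Elliott, O. Gwilliam and B. R. Williams, *Higher deformation quantization for Kapustin–Witten theories*, arXiv:2108.13392.
- [K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003), 157–216.
- [LW] S. Li and M. Wang, *On the exact quantization of BCOV theory on Calabi–Yau manifolds*, arXiv:2610.21927.
- [P] A. Phillips, *Submersions of open manifolds*, Topology 6 (1967), 171–206.
- [RY1] S. Raghavendran and P. Yoo, *Twisted S-duality*, SciPost Phys. 19 (2025), 049; arXiv:1910.13653.
- [RY2] S. Raghavendran and P. Yoo, *Minimal models for minimal BCOV theories*, arXiv:2410.11837.
- [WW] M. Wang and B. R. Williams, *On the renormalization and quantization of topological-holomorphic field theories*, arXiv:2407.08667.
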